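\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\qed}{\hspace*{\fill}$\Box$\vspace{3mm}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\ww}{{\mathbf w}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Aff}{{\rm Aff}}

\begin{document}

\title{Metacyclic covers of the projective line:\\ numerical types, irreducibility and Schwarz's list}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every finite metacyclic group $G$ we prove that the $G$-covers of $\bP^1_\bC$ of a given numerical type form an irreducible family, unless the type belongs to an explicit list. Every exception comes from a nonabelian intermediate cover with at most six branch points, and this bound is attained.

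We then determine exactly the metacyclic groups for which, as for the dihedral groups, all numerical types give irreducible families.
\end{abstract}

KEY WORDS: Hurwitz spaces, metacyclic groups, braid orbits, Gassner representation, finite monodromy.

MATHEMATICS SUBJECT CLASSIFICATION: 14H10, 14H30, 20F36.

\section*{Introduction}

A Galois cover of the projective line is described by its branch points and by a sequence of local monodromies. When the branch points move, the sequence changes by a braid, while the conjugacy classes of its members stay the same. These classes, taken up to automorphisms of the Galois group, form the numerical type. Since the work of L\"uroth, Clebsch and Hurwitz on simple covers, a basic question has been whether two covers of the same type can be deformed into each other.

Catanese, L\"onne and Perroni \cite{CLP1} showed that this is always so for dihedral groups, and raised the question for other solvable groups. In \cite{CLP2} they classified dihedral covers of curves of any genus. The braid orbits were determined by Sia \cite{Sia} for dihedral, dicyclic and semidihedral groups, and by Berger \cite{Be} for dihedral groups. Actions of certain split metacyclic groups are studied in \cite{Ed,We}. For arbitrary groups there is the Conway--Parker theorem \cite{FV,Wo}, which requires each class that occurs to occur many times. Kim \cite{Ki} studies tuples from one conjugacy class of a group $A\rtimes\bZ/m$ with $A$ abelian.

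The work closest to ours concerns the Frobenius groups $\bF_p\rtimes\bZ/m$, with local monodromies of order prime to $p$. Here the braid action is linear, and its image was described by V\"olklein \cite{Vo} (see also \cite{Ne}). For four branch points and $p>5$, Bouw \cite{Bo} deduces that the Hurwitz space is connected outside dihedral and polyhedral cases. The analogous exceptions for the complex affine group are classified in \cite{CM}.

In this paper we treat all metacyclic groups, split or not, and all local monodromies. Theorem \ref{main} shows that the braid group alone is transitive on the sequences with given classes, unless some prime is exceptional in the sense of Definition \ref{exc}. Theorem \ref{schwarz} examines the main exceptions, which are the types of Schwarz's list. Theorem \ref{groups} gives the exact range of validity of the theorem of \cite{CLP1} among metacyclic groups. For instance, it holds for the Frobenius group $\bF_p\rtimes\bZ/m$ if and only if $m=2$, or $m$ is odd and $m\ne15$, or $(p,m)=(5,4)$.

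The proof normalizes a sequence at one prime after the other, in increasing order, by braids which do not disturb the smaller primes. Two of its ingredients have precedents: the statement modulo $p$ in Lemma \ref{transv} is essentially V\"olklein's, and the move in Lemma \ref{push} extends the way a rotation shifts a pair of reflections in \cite{CLP1}.

For exceptional types we give complete invariants under a coprimality assumption, which holds for all groups with cyclic Sylow subgroups. Counting the components of an exceptional type without that assumption is left open.

\section{Preliminaries}

\paragraph{Metacyclic groups.}
Throughout, $G$ is a finite group such that
\begin{quote}
the commutator subgroup $N$ is cyclic, of order $n$, and there is an abelian normal subgroup $K$ with cyclic quotient $Q=G/K$.
\end{quote}
This holds for metacyclic groups (where $K$ can be taken cyclic) and for their products with abelian groups.

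Let $y$ generate $G$ modulo $K$. The map $x\mapsto[x,y]$ is a $G$-equivariant surjection $K\to N\cong\bZ/n$, whose kernel is central and contains $y^{|Q|}$. It therefore extends to a homomorphism to the affine group,
$$\phi\colon G\to\Aff(\bZ/n),\qquad \phi(g)(z)=t(g)z+a(g),\qquad a(y)=0,$$
which maps $K$ onto the translations. The \emph{multiplier} $t(g)$ describes the action of $g$ on $N$.

Let $p$ be a prime dividing $n$, let $N_p$ be the Sylow $p$-subgroup of $N$, of order $p^k$, and put $R=R_p=\bZ/p^k$. Let $\phi_p\colon G\to\Aff(R)$ be the reduction of $\phi$. Its image is $R\rtimes H_p$ with $H_p\subset R^*$. We write $h_p$ for the order of $H_p$ and $m_p$ for the order of its image in $\bF_p^*$. We call $p$ \emph{central} if $m_p=1$.

Suppose that $p$ is noncentral. Then $p$ is odd, $1-t(y)$ is a unit of $R$, and $\phi_p$ maps $N_p$ isomorphically onto the translations. So $G$ is the fibre product of $G/N_p$ and $R\rtimes H_p$ over $H_p$. Each $\alpha\in R^*$ thus defines an automorphism of $G$, the \emph{scaling at $p$}, which is trivial on $G/N_p$ and multiplies the translation part of $\phi_p$ by $\alpha$.

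Conversely, $\ker\phi_p$ is characteristic, since it consists of the $g$ for which $[g,G]$ has order prime to $p$. Every automorphism of $G$ acts on $R\rtimes H_p$ as conjugation by an element of $\Aff(R)$: after composing with such a conjugation it fixes the translations and $\phi_p(y)$.

\paragraph{Covers and their moduli.}
A \emph{Hurwitz vector} is a sequence $\vv=(g_1,\dots,g_d)$ of nontrivial elements which generate $G$ and have product $1$. Its \emph{Nielsen function} counts the entries in each conjugacy class, and its \emph{numerical type} is the $\Aut(G)$-orbit of this function. The generator $\sigma_i$ of the braid group $\sB_d$ replaces $(g_i,g_{i+1})$ by $(g_ig_{i+1}g_i^{-1},g_i)$. We write $\sim$ for braid equivalence.

The irreducible components of the space of $G$-covers of $\bP^1$ with $d$ branch points, taken up to automorphisms of $G$, correspond to the orbits of $\sB_d\times\Aut(G)$ on Hurwitz vectors \cite[Section 1]{CLP1}. We call a numerical type \emph{irreducible} if its Hurwitz vectors form a single orbit.

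\paragraph{Schwarz sequences.}
We write $e_j$ for the standard basis vectors, $e_I=\sum_{j\in I}e_j$, and $\one=(1,\dots,1)$. Let $t_1,\dots,t_s\neq1$ be elements of a field with product $1$. The affine maps with multipliers $t_j$ and fixed points $z_j$ have product $1$ exactly when $z$ lies in the hyperplane
$$Z=\Big\{z:\ \sum_j t_1\cdots t_{j-1}(1-t_j)z_j=0\Big\}.$$
Put $V=Z/\langle\one\rangle\cong\{z\in Z:z_s=0\}$. The braid $\sigma_r$ acts by
\begin{equation}\label{burau}
(z_r,z_{r+1})\mapsto((1-t_r)z_r+t_rz_{r+1},\,z_r).
\end{equation}
So the braids preserving the sequence $(t_j)$ act linearly on $V$; this is the Gassner representation. In particular $\sigma_r^2$ acts by
$$z\mapsto z+(z_r-z_{r+1})\xi_r,\qquad \xi_r=-t_r(1-t_{r+1})e_r+(1-t_r)e_{r+1}.$$
For $s\ge3$ the elements $\sigma_1^2,\dots,\sigma_{s-2}^2$ act irreducibly on $V$. Indeed, a nonzero invariant subspace contains one of the basis vectors $\xi_1,\dots,\xi_{s-2}$, hence its neighbours, hence all of them. For $s=4$ the elements $A=\sigma_1^2$, $B=\sigma_2^2$ and $AB$ have on $V$ the eigenvalues
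\begin{equation}\label{eigen}
\{1,t_1t_2\},\qquad\{1,t_2t_3\},\qquad\{t_2,t_1t_2t_3\},
\end{equation}
and they generate the projective image of the pure braid group.

\begin{definition}\normalfont
Let $s\geq3$, and let the $t_j$ generate a finite group. They form a \textbf{Schwarz sequence} if, for every embedding of this group in $\bC^*$, written $t_j\mapsto e^{2\pi i\theta_j}$ with $0<\theta_j<1$, one has $\sum\theta_j\in\{1,s-1\}$.
\end{definition}

The condition is automatic for $s=3$. We use the following results of Schwarz and Cohen--Wolfart (\cite{Sch,CW}; see \cite{GV} for this formulation).
\begin{description}
\item[(S1)] For a Schwarz sequence in $\bC^*$, the pure braid group has finite image in $GL(V)$.
\item[(S2)] Up to order and to the choice of the embedding, the only Schwarz sequences with $s\ge5$ have $\theta=\frac16(1,1,1,1,2)$ or $\theta=\frac16(1,1,1,1,1,1)$.
\end{description}

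\paragraph{Exceptional primes.}
Let $\vv$ be a Hurwitz vector and $p\mid n$. Write $\phi_p(g_i)(z)=t_iz+a_i$. Congruences are modulo $p$ unless stated otherwise. For noncentral $p$ put
$$S=\{i:t_i\not\equiv1\},\quad T=\{i:t_i\equiv1\},\quad U=\{i\in T:a_i\not\equiv0\},\quad s=|S|.$$
The intermediate cover with group $\bF_p\rtimes\bZ/m_p$ has $|S\cup U|$ branch points. We have $s\ge2$, and $s\geq3$ if $U=\emptyset$. If $p\mid h_p$, let $c\in\bF_p^d$ be the image of $(t_1,\dots,t_d)$ under a surjection $H_p\to\bZ/p$.

\begin{definition}\label{exc}\normalfont
A noncentral prime $p$ is \textbf{exceptional} for $\vv$ if
\begin{description}
\item[(E1)] $U=\emptyset$ and $(t_i\bmod p)_{i\in S}$ is a Schwarz sequence,
\end{description}
or if $p\mid h_p$ and, for some numbering with $S=\{1,2\}$, one of the following holds:
\begin{description}
\item[(E2)] $U=\{3\}$ and $c$ is a multiple of $e_3-e_2$;
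\item[(E3)] $U=\{3,4\}$, $m_p=2$, $a_3\equiv\pm a_4$, and $c$ is a multiple of $e_3-e_4$;
\item[(E4)] $U=\{3,4\}$, $m_p=2$, $a_3\equiv\pm a_4$, and $c$ is a multiple of $e_3+e_4-e_1-e_2$.
\end{description}
\end{definition}
These conditions depend only on the numerical type.

\section{The nonexceptional case}

\begin{thm}\label{main}
Let $\vv$ be a Hurwitz vector without exceptional primes. Then $\sB_d$ is transitive on the Hurwitz vectors with the same Nielsen function as $\vv$, and so the numerical type of $\vv$ is irreducible.

The type is still irreducible if every exceptional prime satisfies $s=3$ and $p^2\nmid n$.
\end{thm}

\begin{remark}\normalfont
There are no exceptional primes if $G$ is nilpotent, dihedral or dicyclic. For any $G$, there are none if each of the intermediate covers with group $\bF_p\rtimes\bZ/m_p$, $p$ noncentral, has at least seven branch points; five suffice when $m_p\neq6$. By Theorem \ref{schwarz} below, seven cannot be replaced by six.
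\end{remark}

\begin{remark}\normalfont
Both assumptions on $G$ are needed. For $A_4$, the lifting invariant separates arbitrarily long vectors of $3$-cycles \cite{Fr}. Now take an extraspecial group of order $p^5$ with centre $\langle\zeta\rangle$, the central product of $\langle x_1,y_1\rangle$ and $\langle x_2,y_2\rangle$. The vectors
$$(x_1,y_1,(x_1y_1)^{-1}\zeta^j,\ x_2,y_2,(x_2y_2)^{-1}\zeta^{-j}),\qquad j=0,1,$$
have the same Nielsen function. They are distinguished by the products of the two mutually commuting triples.
\end{remark}

\subsection{Auxiliary results}

\paragraph{Marks.}
A \emph{marked vector} in a group is a $d$-tuple of entries $w_i$ together with a $d$-tuple of marks $f_i$. Let $\sigma_i$ act on the entries as before, and on the marks by $(f_i,f_{i+1})\mapsto(w_if_{i+1},f_i)$. Let $\tau_i$ replace $f_i$ by $w_if_i$. This defines an action of the framed braid group $\bZ^d\rtimes\sB_d$. Its pure subgroup $P$ preserves each $f_i^{-1}w_if_i$.

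The group $P$ is generated by the Dehn twists $\tau_I$ around intervals $I\subset\{1,\dots,d\}$. With $w_I=\prod_{i\in I}w_i$, the twist $\tau_I$ multiplies the marks in $I$ on the left by $w_I$ and conjugates the entries in $I$ by $w_I$. Any conjugate of a $\tau_I$ in the framed braid group is called a \emph{twist}; it surrounds a subset of the strands.

An element $\gamma\in P$ multiplies $f_i$ on the left by a word $\lambda_i(w_1,\dots,w_d)$. Let $l_{ij}$ be the exponent sum of $w_j$ in $\lambda_i$. The \emph{linking matrix} $l(\gamma)=(l_{ij})$ is additive in $\gamma$, and equals $e_Ie_I^{\top}$ for a twist around $I$. Hence linking matrices are symmetric, and those of twists span all symmetric integer matrices.

Fix $\vv$ and put
$$\Lambda=\Big\{u\in\bZ^d:\prod g_j^{u_j}\in K\Big\},\qquad P_0=\{\gamma\in P:\text{the rows of $l(\gamma)$ lie in }\Lambda\}.$$
For $b\in(\bZ/n)^d$, let $\vv^b$ be obtained by conjugating each $g_i$ by an element of $K$ with image $b_i$. We mark $\phi(\vv^b)$ by the translations $b_i$. If $\gamma\in P_0$, then $\lambda_i(\vv^b)\in K$. So $\vv^b\gamma=\vv^{\gamma(b)}$, where, in terms of Fox derivatives,
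\begin{equation}\label{fox}
\gamma(b)_i=b_i+a(\lambda_i(\vv^b))=b_i+a(\lambda_i(\vv))+\sum_j(\partial_j\lambda_i)(t)\,(1-t_j)\,b_j .
\end{equation}
This affine action is the product of actions on the modules $R_p^d$. It preserves the subgroup $X=\prod X_p$ of those $b$ for which $\vv^b$ has product $1$.

For any framed braid $\delta$ we have $\vv^b\delta=(\vv\delta)^{Lb}$, where $L$ is composed of the linear maps \eqref{burau}. The new marks are the translations $(Lb)_i$, multiplied on the right by elements independent of $b$. Thus $L$ intertwines the actions of $P_0$ and $\delta^{-1}P_0\delta$, and we may reorder $\vv$ by a braid whenever this is convenient.

\begin{lemma}[Alignment]\label{align}
Let $\ww$ be a Hurwitz vector with the same Nielsen function as $\vv$. Then $\ww\sim\vv^b$ for some $b\in X$. Moreover $\ww\sim g\ww g^{-1}$ for all $g\in G$.
\end{lemma}
\proof
After a braid, $w_i=f_ig_if_i^{-1}$ with $f_i\in G$. Write $Q$ additively, and let $\bar g\in Q^d$ be the image of $\vv$. An element of $P$ changes the image of $(f_i)$ in $Q^d$ by $l\bar g$. For each prime $\ell$ some $\bar g_j$ generates $Q/\ell Q$, so the symmetric matrices supported in the $j$-th row and column already give all of $(Q/\ell Q)^d$. Hence $l\mapsto l\bar g$ is onto, and we can arrange that all $f_i\in K$.

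The braid $\tau_{[1,r]}\tau_{[r+1,d]}^{-1}$ conjugates $\ww$ by $w_1\cdots w_r$. These elements generate $G$, and braids commute with conjugation. This gives the second claim.
\qed

From now on fix a prime $p\mid n$. Given three adjacent intervals $I_1,I_2,I_3$, called blocks, consider the group generated by the $\tau_I$, where $I$ runs over the six intervals which are unions of blocks. Its elements and their conjugates are the \emph{three-block braids}. By an \emph{elementary} element we mean a twist or, when $p\ge5$, also a three-block braid.

\begin{lemma}[Separation of primes]\label{sep}
If $q<p$ is a prime dividing $n$, every elementary element acts with order prime to $p$ on the marked vectors in $\Aff(R_q)$.
\end{lemma}
\proof
The order of $\Aff(R_q)$ is prime to $p$, which settles the case of twists. A three-block braid acts on the triple $(w_{I_1},w_{I_2},w_{I_3})$. It preserves the multipliers and the product, and is linear in the translation parts. So it acts by affine transformations of planes $R_q^2$. These have order prime to $p$, because $p\geq5$ and $p>q$ imply $p\nmid q(q^2-1)$. A power which fixes the triple multiplies all marks in a block by one element of $\Aff(R_q)$ depending only on the triple. A further power, of exponent prime to $p$, therefore fixes the marked vector.
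\qed

Choose $M\equiv1$, divisible by $p-1$, such that the $M$-th powers of the elementary elements act trivially on these marked vectors for all $q<p$. Let $P(M)$ be the subgroup generated by these powers, and put
$$E=P(M)\cap P_0.$$
The group $E$ acts trivially on $X_q$ for $q<p$. It contains all elements of $P(M)$ with linking matrix zero. For each $u\in\Lambda$ it also contains an element $\gamma_u$ with linking matrix $Muu^\top$.

Let $\Delta$ be the group of affine transformations of $X_p$ generated by $E$, the translations by $R\one$, and the translations by $X_p^0=\{b\in R^d:\vv^b=\vv\}$.

\medskip
\emph{In the rest of this subsection $p$ is noncentral and $S=\{1,\dots,s\}$.} Then $X_p$ is defined by $\sum t_1\cdots t_{j-1}(1-t_j)b_j=0$. It is a free $R$-module with reduction
$$\bar X=X_p/pX_p=Z\oplus\bF_p^T,$$
where $Z$ and $V$ refer to the sequence $(t_j\bmod p)_{j\in S}$. For $j\in S$, let $z_j$ be the fixed point of the $j$-th entry of $\phi_p(\vv^b)$. Note that $z_j-b_j$ does not depend on $b$. If $U=\emptyset$, the reduction of $z$ lies in $Z$.

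A map $F\colon\bar X\to\bar X$ is called a \emph{field} if some element of $\Delta$ acts modulo $p^2$ by $b\mapsto b+pF(b)$. The fields form a vector space.

\begin{lemma}[Lifting]\label{lift}
(i) Suppose that $\Delta$ is transitive on $\Omega\subset\bar X$, and that the values of the fields at one point of $\Omega$ span $\bar X$. Then $\Delta$ is transitive on the preimage of $\Omega$ in $X_p$.

(ii) Let $\gamma\in\Delta$ have linear part $1+D$. If $D\equiv0$, or if $D^2\equiv0$ and $p\geq5$, then $b\mapsto(1-D/2)(\gamma(b)-b)$ is a field.
\end{lemma}
\proof
As $p$ is odd, the $p^{j-1}$-th power of an element with field $F$ acts modulo $p^{j+1}$ by $b\mapsto b+p^jF(b)$. Successive approximation gives (i). For (ii), we have
$$\gamma^p(b)-b=\sum_{j=1}^p\binom pjD^{j-1}(\gamma(b)-b),$$
and the terms with $j\geq3$ vanish modulo $p^2$.
\qed

If $w_I$ is congruent to the translation by $\rho$, then $w_I^p$ is the translation by $p\rho$ modulo $p^2$. This gives a rule which is also valid for $p=3$:
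\begin{quote}
$(\ast)$ a twist around a set $I$ with $\prod_{i\in I}t_i\equiv1$ acts modulo $p$ by a map $b\mapsto b+F(b)$, and its $p$-th power acts modulo $p^2$ by $b\mapsto b+pF(b)$.
\end{quote}
The rule is clear for intervals, and the linear maps $L$ carry it over to all twists.

\begin{lemma}[Transvections]\label{transv}
Suppose that $U=\emptyset$ and that (E1) fails. Then the elements of $E$ supported on the first $s$ strands are transitive on $V\setminus\{0\}$. At any point of $\bar X$ where $z$ is nonconstant, the values of the fields project onto $V$.
\end{lemma}
\proof
We have $s\ge4$. We first find an elementary element $\beta$ on the first $s$ strands which is a transvection of $V$, acts on $z\in\bF_p^s$ by $1+D$, and whose $p$-th power acts on $z$ modulo $p^2$ by $1+pD$.

If $\prod_{j\in I}t_j\equiv1$ for some proper nonempty $I\subset S$, reorder so that $I$ is an interval. Then $\tau_I$ acts by $z\mapsto z+a(w_I)e_I$. The linear form $a(w_I)$ is nonzero on $Z$ and vanishes on $e_I$, so $\beta=\tau_I$ works, by $(\ast)$.

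Assume now that there is no such $I$; in particular $p\geq5$. For some embedding we have $2\le\sum\theta_j\le s-2$. Passing to the complex conjugate if necessary, we get $\sum\theta_j\le s/2$. If $s\geq5$, the two smallest $\theta_j$ then have sum less than $1$. Merging them gives $s-1$ numbers whose sum lies between $2$ and $s-3$. By repeating this and reordering, we divide $S$ into four blocks whose angles have sum $2$.

For the moment let $t_1,\dots,t_4$ and $\theta_1,\dots,\theta_4$ refer to the products of these blocks. The twists around $I_1\cup I_2$ and $I_2\cup I_3$ act on the fixed points of the block products, hence on the corresponding plane $V'$, as the elements $A,B$ of \eqref{eigen}. We claim that $p$ divides the order of $\langle A,B\rangle$.

If not, this group lifts to $GL_2(\bZ_p)$. So it is realized as a complex unitary group in which \eqref{eigen} holds with $t_j=e^{2\pi i\theta_j}$. Write $A=1+(t_1t_2-1)\pi_A$ and $B=1+(t_2t_3-1)\pi_B$ with orthogonal projections of rank one. The number $\kappa={\rm tr}(\pi_A\pi_B)$ lies in $[0,1]$. Computing ${\rm tr}(AB)$ gives
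$$\kappa=\frac{\sin\pi\theta_1\,\sin\pi\theta_3}{\sin\pi(\theta_1+\theta_2)\,\sin\pi(\theta_2+\theta_3)},\qquad
1-\kappa=\frac{\sin\pi\theta_2\,\sin\pi(\theta_1+\theta_2+\theta_3)}{\sin\pi(\theta_1+\theta_2)\,\sin\pi(\theta_2+\theta_3)}.$$
These have opposite signs, since $1<\theta_1+\theta_2+\theta_3<2$. This contradiction proves the claim.

Being irreducible, $\langle A,B\rangle$ contains transvections with different centres. So it contains $SL_2(\bF_p)$, which is perfect. Take $\beta$ in the commutator subgroup of the group generated by the two twists, inducing a transvection of $V'$. It moves each of the first three blocks by a translation and fixes the fourth. The space $\bF_p^3$ of their fixed points is $V'\oplus\langle\one\rangle$, and $V'$ embeds in $V$ as the vectors constant on the blocks. Hence $\beta$ is a transvection of $\bF_p^s$ and of $V$. Since $p\geq5$, the binomial formula gives the assertion on $\beta^p$.

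Let $\Theta\subset P(M)$ be the normal closure of $\beta^M$ in the pure framed braid group on $S$. By Clifford's theorem, $V$ is a direct sum of nontrivial simple $\Theta$-modules. Each generating transvection acts nontrivially on just one summand. So the summands have dimension at least $2$ and are pairwise nonisomorphic, and pure braids permute them. The image of the pure braid group is generated by elements fixing a hyperplane pointwise, and these preserve each summand. Therefore $V$ is simple under $\Theta$.

By McLaughlin's theorem \cite{McL}, an irreducible group generated by transvections over $\bF_p$, $p$ odd, is $SL(V)$ or $Sp(V)$. In either case the commutator subgroup is transitive on $V\setminus\{0\}$; for $SL_2(\bF_3)$ it is the quaternion group. As $[\Theta,\Theta]\subset E$, the first assertion follows.

Let $\beta',\beta''$ be $\Theta$-conjugates of $\beta^M$, acting by $1+D'$ and $1+D''$. Then $\beta'^p\beta''^{-p}\in E$ has the field $(D'-D'')z$. Given $z\neq0$ in $V$, we can choose $D''z=0$ in $V$, while the vectors $D'z$ span $V$.
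\qed

The next two proofs use the following computation modulo $p$. Move a strand $i\in T$ to the left, passing each intermediate strand by a generator $\sigma$ or by its inverse. Let $\epsilon$ be the product of the multipliers of the strands passed in the first way. Then the entry arrives as the translation by $\epsilon a_i$. Suppose that we now apply a pure braid which multiplies its mark by the translation $\rho$ and does not affect the strands passed, and then move the strand back along the same path. The result is that $b_i$ changes by $\epsilon^{-1}\rho$, while the strands passed recover their marks.

\begin{lemma}[Pushing]\label{push}
Let $s\geq3$ and $i\in T$.

(i) For $1\le r\le s-2$, there is $\gamma\in E$ with
$$\gamma(b)-b\equiv a_i\eta_r+\big(\kappa(z_r-z_{r+1})+\kappa'a_i\big)e_i .$$
Here $\kappa\ne0$ and $\kappa'$ are constants, and $\eta_r$ is a constant vector supported on $\{r,r+1\}$ with nonzero $r$-th coordinate. There is also a field of this form.

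(ii) If $i\in U$, some element of $E$ acts on $\bar X$ as the translation by $e_i$.
\end{lemma}
\proof
(i) Move strand $i$ to position $r+2$, where its entry is the translation by $\alpha=\epsilon a_i$.

Let $p\geq5$, and put $\pi=\tau_{[r,r+2]}\tau_{[r,r+1]}^{-1}$ and $\pi'=\tau_{[r+1,r+2]}\tau_{r+1}^{-1}$. With $t=t_rt_{r+1}$ and $t'=t_{r+1}$, they act on $(z_r,z_{r+1},\alpha)$ by
$$\pi:\ (z_r+t\alpha,\ z_{r+1}+t\alpha,\ t\alpha),\qquad \pi':\ (z_r,\ z_{r+1}+t'\alpha,\ t'\alpha).$$
So $\pi\pi'\pi^{-1}\pi'^{-1}$ fixes $\alpha$ and translates $(z_r,z_{r+1})$ by $\alpha$ times a vector with first coordinate $t(1-t')\neq0$. It multiplies the mark of the moved strand by a translation which is linear in $(z_r,z_{r+1},\alpha)$. For $\alpha=0$ this translation is a commutator of $(w_rw_{r+1})^{-1}$ and $w_{r+1}^{-1}$, hence a nonzero multiple of $z_r-z_{r+1}$. Moving the strand back, we get a three-block braid with linking matrix zero which acts as required. Its action on $\bar X$ has order $p$, so its $M$-th power $\gamma\in E$ acts in the same way. Lemma \ref{lift}(ii) gives the field.

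Let $p=3$, so that $t_j\equiv-1$ for $j\in S$. The moved strand passes strand $s$, so both values $\epsilon=\pm1$ are available. The twist around $[r,r+2]$ gives two twists $\tau_\pm$ around $\{r,r+1,i\}$, acting by $b\mapsto b+F_\pm(b)$, where
$$F_\pm(b)=\big(2(z_r-z_{r+1})\pm a_i\big)(e_r+e_{r+1}\pm e_i).$$
Both preserve $z_r-z_{r+1}$. Therefore $\tau_+^M\tau_-^{-M}\in E$ acts by $b\mapsto b+(F_+-F_-)(b)$, which has the required form. By $(\ast)$, the element $\tau_+^{3M}\tau_-^{-3M}\in E$ has the field $F_+-F_-$.

(ii) One of the sets $J=\{1,2\}$ and $J=\{1,2,3\}$ has $\prod_{j\in J}t_j\not\equiv1$. Writing $[I]=e_Ie_I^\top$, we have
$$(|J|-1)\,[\{i\}]=\sum_{j\in J}\big([\{j,i\}]-[\{j\}]\big)-[J\cup\{i\}]+[J].$$
For each set on the right the product of the multipliers is not $1$ modulo $p$. Since $p-1$ divides $M$, the $M$-th power of a twist around such a set acts trivially modulo $p$. Multiplying $\tau_i^{M(|J|-1)}$ by such powers, we get an element of $E$ with linking matrix zero. It translates by $(|J|-1)a_ie_i\neq0$, and we take a power.
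\qed

\begin{lemma}[Two homotheties]\label{two}
If $s=2$ and $p$ is not exceptional, then $\Delta$ acts on $\bar X$ as the group of all translations.
\end{lemma}
\proof
Here $\bar X=\langle\one\rangle\oplus\bF_p^T$ and $U\neq\emptyset$. The linear part of \eqref{fox} fixes $\one$, and modulo $p$ it fixes $e_i$ for $i\in T$. So $\Delta$ acts by the translations in a subspace $Y$, which contains $\one$.

Given distinct $i,j\in T$, move these strands to the first two positions, with factor $1$ for $i$ and factor $\epsilon\in\{1,t_1,t_1^{-1}\}$ for $j$. Twisting them and moving back translates by $(a_i+\epsilon a_j)(e_i+\epsilon^{-1}e_j)$. These twists have the same linking matrix, so the differences of these vectors lie in $Y$. Thus
$$a_je_i-t_1^{\pm1}a_ie_j\in Y.$$
This gives $e_i\in Y$ for $i\in T\setminus U$. It gives $Y=\bar X$ if $|U|\geq3$, or if $|U|=2$ and $t_1\not\equiv-1$.

There remain the cases $U=\{3\}$, and $U=\{3,4\}$ with $m_p=2$. In the first, omit all terms containing $a_4$ below. On the marked vectors modulo $p$ obtained from the $\phi_p(\vv^b)$ by elements of $P$, consider the function
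$$\psi=a_4f_4^{-1}(z_1)-a_3f_3^{-1}(z_2).$$
On $\bar X$ it equals $a_4(z_1-b_4)-a_3(z_2-b_3)$, and we have just shown that $Y$ contains the kernel of its linear part. So it suffices to find an element of $\Delta$ which changes $\psi$. Put
$$\chi(u)=a_3^2(u_3-u_1)(u_3-u_2)-a_4^2(u_4-u_1)(u_4-u_2).$$

We claim that $\tau_I$ adds $\chi(e_I)$ to $\psi$ for every interval $I$. Entries outside $S\cup U$ are trivial and can be ignored. The function $\psi$ is unchanged if all marks are multiplied on the left, and all entries conjugated, by the same element. So an interval containing $1$ can be replaced by its complement, which does not change $\chi(e_I)$ either. Finally, the twists around $\{2\}$, $\{2,3\}$, $\{3\}$, $\{4\}$, $\{3,4\}$, $\{2,3,4\}$ add respectively $0$, $0$, $a_3^2$, $-a_4^2$, $a_3^2-a_4^2$, $0$; the last of them has the same effect as $\tau_1$. This proves the claim.

It follows that any $\gamma\in P$ changes $\psi$ by a linear function of $l(\gamma)$, and that $\gamma_u$ changes it by $\chi(u)$.

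If $p\nmid h_p$, then $t_3=1$, and the translation by $e_3\in X_p^0$ changes $\psi$. If $p\mid h_p$, the image of $\Lambda$ in $\bF_p^d$ is the hyperplane $c\cdot u=0$, because $Q$ is cyclic. So we are done unless $c\cdot u$ divides $\chi$. For $U=\{3\}$ this is (E2). For $U=\{3,4\}$, put $u_0=(u_1+u_2)/2$. Then
$$\chi=a_3^2(u_3-u_0)^2-a_4^2(u_4-u_0)^2-(a_3^2-a_4^2)(u_1-u_0)^2.$$
This form has rank $3$ unless $a_3^2\equiv a_4^2$, in which case it equals $a_3^2(u_3-u_4)(u_3+u_4-u_1-u_2)$. Its two factors give (E3) and (E4).
\qed

\subsection{Proof of Theorem \ref{main}}

\noindent 1. By Lemma \ref{align}, it suffices to show that a Hurwitz vector $\vv^b$ is equivalent to $\vv$.
\medskip

\noindent 2. We make the components $b_p\in X_p$ zero, in increasing order of $p$. Each generator of $\Delta$ comes from a braid, from a simultaneous conjugation, or from a change of $b$ which does not affect $\vv^b$. These operations preserve the braid orbit and the components $b_q$ with $q<p$. So we have to show that the $\Delta$-orbit of $b_p$ contains $0$. There are three cases.
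\medskip

\noindent\underline{I. $p$ is central.}
Every element of $K$ is a word in the $g_j$ with exponent vector in $\Lambda$, and $K$ maps onto the translations. Hence the homomorphism $\Lambda\to\bF_p$, $u\mapsto\sum u_ja_j$, is onto, and $\Lambda$ is generated by the vectors $u$ with $\sum u_ja_j\equiv1$. For such $u$ we claim that
\begin{equation}\label{central}
\gamma_u^{p^j}(b)\equiv b+p^ju\pmod{p^{j+1}}\qquad\text{for all }b\in R^d,\ j\geq0 .
\end{equation}

For $j=0$ this follows from \eqref{fox}, which also shows that the linear part $L$ of $\gamma_u$ is $\equiv1$. In general
$$\gamma_u^{p^j}(b)-b=(1+L+\dots+L^{p^j-1})(\gamma_u(b)-b).$$
For odd $p$ the sum is congruent to $p^j$ modulo $p^{j+1}$, which proves \eqref{central}. For $p=2$ we may assume $k\geq2$ and $j\geq1$. By \eqref{fox} and the relation $\prod t_r^{u_r}=1$,
$$Lu-u\equiv\Big(\sum_ru_r^2(1-t_r)\Big)u\equiv0\pmod4 .$$
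So $(1+L)(\gamma_u(b)-b)\equiv2u\pmod4$. Since $L^2\equiv1\pmod 4$, the remaining factor $1+L^2+\dots+L^{2^j-2}$ is congruent to $2^{j-1}$ modulo $2^j$. This proves \eqref{central} for $p=2$.

Choose $r$ such that $g_r$ generates $Q/pQ$. Forgetting the $r$-th coordinate maps $\Lambda$ onto $\bF_p^{d-1}$. By \eqref{central} and successive approximation, we can make all coordinates of $b_p$ zero except the $r$-th. The product relation then forces $b_p\in X_p^0$, and we are done.
\medskip

\noindent\underline{II. $p$ is noncentral and $s=2$.}
By Lemma \ref{two} and Lemma \ref{lift}(ii), $\Delta$ is transitive on $\bar X$ and all constant maps are fields. By Lemma \ref{lift}(i), $\Delta$ is transitive on $X_p$.
\medskip

\noindent\underline{III. $p$ is noncentral and $s\geq3$.}
Let $\Omega=\bar X$ if $U\ne\emptyset$, and otherwise let $\Omega$ be the set of points where $z$ is nonconstant. It is $\Delta$-invariant. It contains the reductions of $0$ and $b_p$, because $\vv$ and $\vv^b$ generate $G$. Fix a point $b^*\in\Omega$ at which $z_1\neq z_2$.

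We can move any point of $\Omega$ so that its $S$-coordinates become those of $b^*$. If $U=\emptyset$, use Lemma \ref{transv} and the translations by $\one$. Otherwise use Lemma \ref{push}(i) with $i\in U$, noting that $\eta_1,\dots,\eta_{s-2},\one$ form a basis of $Z$. Next we adjust each coordinate $i\in T$ separately, by Lemma \ref{push}(ii) if $i\in U$, and by Lemma \ref{push}(i) with $r=1$ if $i\notin U$. So $\Delta$ is transitive on $\Omega$.

The same lemmas, together with Lemma \ref{lift}(ii) for translations, show that the values of the fields at $b^*$ include $\one$ and all $e_i$ with $i\in T$, and that they project onto $V$. They therefore span $\bar X$, and Lemma \ref{lift}(i) applies.
\medskip

\noindent 3. Finally, let $p$ be exceptional with $s=3$ and $p^2\nmid n$. Scalings at $p$ fix the entries in $T$ and conjugate each entry in $S$ by an element of $N_p$. So they change only the component $b_p$. They are transitive on the nonzero vectors of the line $V$. Together with the translations by $R\one$ and $X_p^0$, they can therefore replace $\Delta$ at this prime. This proves the second assertion.
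\qed

\section{The exceptional cases}

If $\gcd(n,|Q|)=1$, then only (E1) can occur, and $t_i=1$ for $i\in T$. For an exceptional prime $p$, let $p^e$ be the largest divisor of $p^k$ which divides all $a_i$ with $i\in T$. Let $\rho_p(\vv)$ be the vector $\phi_p(\vv)$ modulo $p^e$, up to simultaneous conjugation by translations.

\begin{thm}\label{schwarz}
(i) If some prime $p\neq5,11$ satisfies (E1) with $s\geq4$, the numerical type is not irreducible.

(ii) Suppose that $\gcd(n,|Q|)=1$. Then $\ww\sim\vv$ if and only if there is a braid $\beta$ such that the entries of $\ww\beta$ are $K$-conjugate to the corresponding entries of $\vv$, and $\rho_p(\ww\beta)=\rho_p(\vv)$ for all exceptional $p$.
\end{thm}

Pure braids act on the $K$-classes through linking numbers, and on the $\rho_p$ through the finite groups in (S1). So (ii) reduces the classification to the orbits of these finite groups. Also, if $n$ is squarefree and prime to $55$, then by (i) and Theorem \ref{main} a type is irreducible if and only if no prime satisfies (E1) with $s\geq4$.

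\begin{thm}\label{groups}
All numerical types of $G$-covers of $\bP^1$ are irreducible if and only if either every noncentral prime $p$ satisfies
\begin{equation}\label{good}
h_p=2,\qquad\text{or}\qquad h_p\text{ is odd},\ h_p\neq15\text{ and }p^2\nmid n,
\end{equation}
or $G$ is one of the following groups:
\begin{description}
\item[a)] $\bZ/5r\rtimes\bZ/4$ with $\gcd(r,10)=1$, where a generator acts with order $4$ on $\bZ/5$ and by $-1$ on $\bZ/r$;
\item[b)] a Frobenius group $\bZ/7^kr\rtimes\bZ/3$, or its direct product with $\bZ/2$;
\item[c)] a Frobenius group $\bZ/11^kr\rtimes\bZ/5$.
\end{description}
In b) and c), $k\in\{2,3\}$, and $r$ is squarefree and prime to $7$, respectively to $11$.
\end{thm}

\subsection{Auxiliary results}

\begin{lemma}[Completion]\label{complete}
Let $p$ be noncentral, and consider a generating tuple of nontrivial elements of $R\rtimes H_p$ with product $1$. Any lift of it to $G$ can be completed to a Hurwitz vector by appending elements of $\ker\phi_p$.

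If $\vv$ is a Hurwitz vector and $b\in X_p$, then $\vv^b$ is a Hurwitz vector as soon as the entries of $\phi_p(\vv^b)$ have no common fixed point modulo $p$.
\end{lemma}
\proof
Append generators of the kernel, and one more element if the product has to be corrected. For the second claim, the group generated by $\vv^b$ maps onto $G/N_p$. Its image in $\Aff(\bF_p)$ is nonabelian, so its commutator subgroup contains $N_p$.
\qed

\begin{lemma}[Dihedral quadruples]\label{quad}
Consider quadruples in $\Aff(R)$ with product $1$ and multipliers $(t,t,-t^{-1},-t^{-1})$. The property
\begin{equation}\label{special}
w_1=w_2\quad\text{or}\quad w_3=w_4
\end{equation}
is invariant under the braids which preserve the set $\{1,2\}$.
\end{lemma}
\proof
This group of braids is generated by $\sigma_1,\sigma_3,\sigma_2^2$, and the first two preserve both equalities. The element $\iota=w_2w_3$ has multiplier $-1$, so it is an involution. Hence $\sigma_2^2$ acts as an involution. Since $w_1=w_4^{-1}\iota$ and $\iota w_2\iota=w_3^{-1}\iota$, it exchanges the two equalities.
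\qed

\subsection{Proof of Theorem \ref{schwarz}}

\noindent(i) Let $W\subset PGL(V)$ be the image of the braids preserving the sequence $(t_j\bmod p)_{j\in S}$. The $W$-orbit of $[z]\in\bP(V)$ is invariant under braids and automorphisms. By Lemma \ref{complete}, all points of $\bP(V)$ occur for the given Nielsen function. So it suffices to show that $W$ is not transitive. There are no Schwarz sequences in $\bF_3$, so $p\geq7$.
\medskip

\noindent\underline{I. The sequence is $(t,t,-t^{-1},-t^{-1})$.}
The property \eqref{special} defines two points of $\bP(V)$. If $t^2\neq-1$, they form an invariant set. If $t^2=-1$, the group of Lemma \ref{quad} has index $6$ in $\sB_4$, so there is an orbit with at most $12$ points. In this case $p\geq13$.
\medskip

\noindent\underline{II. $\theta=\frac16(1,1,1,3)$, $\frac16(1,1,1,1,2)$ or $\frac16(1,1,1,1,1,1)$.}
Here $p\equiv1\pmod6$. The braid $\sigma_1$ acts as a pseudoreflection with eigenvalue $-t_1$ of order $3$. By \cite{Cox}, the quotient of $\sB_{s-1}$ by the relation $\sigma_1^3=1$ has order $24$, $648$, $155520$ for $s=4,5,6$. For $s=4$ its centre, of order $2$, acts by scalars.

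The stabilizer of the last strand is generated by $\sB_{s-1}$ and the twists $\tau_{[r,s]}$, which act on $\bP(V)$ like $\tau_{[1,r-1]}$. Hence $|W|$ divides $12$, $2^33^4$ and $6\cdot155520=2^83^65$, respectively. In no case is it divisible by $|\bP(V)|$. Indeed $p+1\nmid12$; the number $p^2+p+1>3$ is odd and congruent to $3$ modulo $9$; and $(p^2+1)/2>5$ is prime to $6$.
\medskip

\noindent\underline{III. The remaining sequences.}
By (S2) we have $s=4$. At most one of $t_1t_2$, $t_2t_3$, $t_1t_3$ equals $-1$, since otherwise we are in case I up to order. By (S1), $W$ is the reduction of a finite subgroup $W_\bC$ of $PGL_2(\bC)$. By irreducibility and \eqref{eigen}, this subgroup is neither cyclic nor dihedral, so its order divides $24$ or $60$.

Let $o\geq3$ be the least common multiple of the orders of $t_1t_2$, $t_2t_3$, $t_1t_3$. Each of $A,B,AB$ fixes a point of $\bP(V)$. Transitivity would therefore imply that $(p+1)o$ divides $24$ or $60$. As $p\geq7$ and $p\neq11$, this forces $o=3$. The identity
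\begin{equation}\label{square}
t_1^2=(t_1t_2)(t_1t_3)(t_2t_3)^{-1}
\end{equation}
and its analogues then give $t_j^6=1$ for all $j$. So $\theta$ is $\frac16(1,1,2,2)$ or $\frac16(1,1,1,3)$, and these belong to cases I and II.
\medskip

\noindent(ii) Only the sufficiency needs a proof. Let $\vv^b$ be a Hurwitz vector with the same invariants $\rho_q$ as $\vv$. We follow the proof of Theorem \ref{main}, with two changes.

First, at each prime $p$ we enlarge $M$ so that $P(M)$ also preserves $\rho_q$ for all exceptional $q\neq p$. For this we need the conclusion of Lemma \ref{sep} for the vectors of the given type, reduced by $\phi_q$ modulo $q^e$. It holds for twists, because $p\nmid|\phi_q(G)|$. For a three-block braid it suffices, as before, to consider the triple of block products.

If one block is disjoint from the set $S$ belonging to $q$, or if the blocks cover $S$, the triple only changes by simultaneous conjugation in $\phi_q(G)$. Otherwise its multipliers are three terms of a Schwarz sequence of length $4$, and the action is the reduction of that of a finite group as in (S1). The determinants in this group have order dividing $m_q$. Its projective image is generated by $A,B,AB$, whose orders divide $m_q$. By the list of finite subgroups of $PGL_2(\bC)$, all prime factors of its order divide $6m_q$. This number is prime to $p$ when $p\geq5$, as required.

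Second, we must treat the step at an exceptional prime $p$; note that $p\geq5$. The coordinates of $b_p$ in $T$ do not affect $\vv^b$. After subtracting a multiple of $\one$, the coordinates in $S$ are divisible by $p^e$, and $b_s=0$. If $e<k$, choose $i\in T$ with $a_iR=p^eR$. The entries in $T$ are translations of $R$, so the computation in Lemma \ref{push}(i) is valid over $R$. It gives elements of $E$ which translate the $S$-coordinates by $a_i\eta_r$. With these we make $b_1,\dots,b_{s-2}$ zero in turn. The equation of $X_p$ then gives $b_{s-1}=0$.
\qed

\subsection{Proof of Theorem \ref{groups}}

\noindent 1. \emph{Condition \eqref{good} is sufficient.}
A prime with $h_p=2$ is never exceptional. If $p^2\nmid n$, then $h_p=m_p$ and only (E1) can occur. By Theorem \ref{main} it remains to show that a Schwarz sequence with $s\geq4$, generating a group of odd order $m$, has $m=15$.

By (S2), $s=4$. The finite projective group $\langle A,B\rangle$ is noncyclic and generated by elements of odd order, so it is $A_4$ or $A_5$. By \eqref{eigen} and \eqref{square}, $m$ divides $15$. For $m=3$ four angles cannot have sum $1$. For $m=5$ they would be $\frac15(1,1,1,2)$, but the conjugate $\frac15(2,2,2,4)$ has sum $2$.
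\medskip

\noindent 2. \emph{All types are irreducible for the groups a), b), c).}
Let $p=5,7,11$ respectively, and take $|Q|=h_p$, so that Theorem \ref{schwarz}(ii) applies. At exceptional primes with $s=3$ and $k=1$, we match the invariants of $\vv^b$ and $\vv$ by scalings. It remains to match $\rho_p$ in the other cases, without changing the $K$-classes of the entries; this is done before the scalings at the other primes.

In a), the remaining Schwarz sequences are $(t,t,t,t)$ with $t$ of order $4$, and the four entries in $S$ are $K$-conjugate. Each of $\sigma_1,\sigma_2$ fixes two of the six points of $\bP(V)$ and permutes the other four cyclically. The fixed pairs are disjoint, by irreducibility. So these braids and the scalings are transitive on $V\setminus\{0\}$.

In b) and c) we have $s=3$. Two of the three entries have the same image in $G/N$, hence are $K$-conjugate; let them be the first two. The invariant $\rho_p$ is determined by $z_1-z_2\in(\bZ/p^e)^*$. The braid $\sigma_1$ multiplies it by $-t_1$, which has order $p-1$. This suffices if $e=1$. If $e\geq2$, then $k-e\leq1$, so the scalings by $\alpha\equiv1$ fix the entries in $T$. Together with $-t_1$ they generate $(\bZ/p^e)^*$.
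\medskip

From now on assume that all types are irreducible, and let $p$ be a noncentral prime violating \eqref{good}. Write $h=h_p$, and let $t$ generate $H_p$. We construct Hurwitz vectors by Lemma \ref{complete}. We have $h\neq15$ by Theorem \ref{schwarz}(i), because $\frac1{15}(1,2,4,8)$ is a Schwarz sequence: the units modulo $15$ are the $\pm2^j$.
\medskip

\noindent 3. \emph{If $h$ is even, then $p^k=5$ and $[G:N]=h=4$.}
Put $t'=-t^{-1}\neq1$ and $\iota(z)=-z$. The quadruple
$$w_3=w_4:z\mapsto t'z+1,\qquad w_1=w_3^{-1}\iota,\qquad w_2=\iota w_3^{-1}$$
generates $R\rtimes H_p$ and satisfies \eqref{special}. Now conjugate $w_3$ by the translation by $1$, and choose new elements $w_1\not\equiv w_2$ with multiplier $t$ so that the product is again $1$. This is possible if $t\not\equiv-1$. If $t\equiv-1$, then $w_1\not\equiv w_2$ is automatic, since $w_3w_4\not\equiv1$. The new quadruple also generates, and it violates \eqref{special}. By Lemma \ref{quad} we must have $t=t'$, that is $h=4$.

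For $h=4$, the generating quadruples up to conjugation in $\Aff(R)$ form the projective line $\bP^1(R)$, and two of its points satisfy \eqref{special}. As before there is an orbit with at most $12$ points. Since $p\equiv1\pmod4$, we get $p^k=5$.

If $[G:N]>4$, lift the first two entries to one coset of $N$ and the last two to another. An equivalence must then preserve the partition into these two pairs. So there is an orbit with at most $4$ of the $6$ points, a contradiction.
\medskip

\noindent 4. \emph{If $h$ is odd, then $k\in\{2,3\}$, and either $p=11$ and $[G:N]=h=5$, or $p=7$, $h=3$ and $[G:N]\in\{3,6\}$.}
Here $k\geq2$; put $e=\lfloor k/2\rfloor$. Consider vectors whose nontrivial images under $\phi_p$ are three maps with multipliers $\not\equiv1$ and one translation by $p^e\alpha$, with $\alpha$ a unit. Modulo $p^e$, the commutator of the first two of the three maps is a translation by a unit $\delta$. Put
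$$J=\delta/\alpha\in(\bZ/p^e)^*/H_p .$$
Automorphisms preserve $J$. In a triple with product $1$, each of $\sigma_1,\sigma_2$ replaces this commutator by a conjugate of its inverse. So a braid multiplies $J$ by the sign of the permutation it induces on the three entries.

All values of $J$ occur with the same ordered sequence of classes: scale the first two maps, keep the translation, and solve for the third. Note that $-1$ is not in the image of $H_p$. Irreducibility therefore has two consequences:
\begin{description}
\item[(A)] $(\bZ/p^e)^*$ is generated by $-1$ and the image of $H_p$;
\item[(B)] for every such vector, some odd permutation of the three entries is induced, up to conjugacy, by an automorphism preserving the Nielsen function.
\end{description}

Automorphisms preserve multipliers, so by (B) the three multipliers cannot be distinct. But for $h\geq7$ we can choose distinct ones: $(t,t^2,t^{-3})$ if $m_p\neq3$, and $(\omega,\omega u,\omega u^{-1})$ if $m_p=3$, where $\omega$ has order $3$ and $u$ generates the $p$-part of $H_p$. Hence $h\in\{3,5\}$. Now (A) gives $p=2h+1$ and $e=1$, that is $k\leq3$.

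Let $C$ be the kernel of $G/N\to H_p$. Suppose that $h=5$ and $|C|\geq2$, or that $h=3$ and $|C|\geq3$. Then we can lift maps with multipliers $(t,t,t^{-2})$ to three distinct cosets of $N$. By appending further entries, $|G|$ equal ones at a time, we give pairwise different multiplicities to the nontrivial classes in $\ker\phi_p$. An automorphism preserving the Nielsen function then fixes all these classes. So it is trivial on $C$, which is the image of $\ker\phi_p$, and it is also trivial on $H_p$. Its order on $G/N$ therefore divides $h$, which is odd. This contradicts (B).
\medskip

\noindent 5. \emph{Identification of $G$.}
In all cases left by steps 3 and 4 the group $G/N$ is cyclic. Taking $K=N$, we have $N=[N,y]$. Hence all primes dividing $n$ are noncentral, and $G=N\rtimes\langle y\rangle$. For each of them $h_q$ divides $[G:N]$, so steps 3 and 4 show that every $q\neq p$ satisfies \eqref{good}.

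This gives the groups a), b), c), unless $[G:N]=6$ and $h_q=2$ for some $q$. In that case, lift the three entries in step 4 so that their images in $G/N_7$ are those of $y$, $y^4$ and $xy^4$, with $1\neq x\in N_q$. Their images under $\phi_q$ are a reflection, the identity and a nontrivial translation. This contradicts (B).
\qed

\begin{remark}\normalfont
None of (E2), (E3), (E4) can be omitted from the definition on which Theorem \ref{main} rests. For (E4) this is shown by step 3 above, with $h=2p$.

For the other two, take $G=\langle x,y\mid x^{63}=y^6=1,\ yxy^{-1}=x^2\rangle$ and $K=\langle x\rangle$. Consider
$$(xy^3,\ (xy^2xy^3)^{-1},\ xy^2)\qquad\text{and}\qquad(xy^3,\ x^3y^3,\ x^{34}y^2,\ xy^4).$$
The only exceptional prime is $3$, of kind (E2) and (E3) respectively. In both vectors the entries are pairwise nonconjugate and satisfy $C_G(g_i)K=\langle g_i\rangle K$. So a braid taking $\vv^b$ to $\vv^{b'}$ is pure and, suitably framed, lies in $P_0$. The function $\psi$ of Lemma \ref{two} depends only on $\vv^b$, as all $t_i\ne1$ in $\bZ/9$. It is $P_0$-invariant, because $c\cdot u$ divides $\chi$. Hence there are at least three braid orbits.
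\end{remark}

\end{document}
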